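\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Entire translating solutions]{On the entire translating solutions to Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the Bernstein problem for entire Lagrangian translating graphs in $\C^n$, $n\geq2$. Non-minimal ones exist for every non-vertical velocity. On the other hand, such a graph is a plane if the infimum of its phase exceeds an explicit subcritical constant, and this constant is optimal. No convexity or growth is assumed.
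\end{abstract}

\maketitle

\section{Introduction}
Let
$$F(A)=\sum_i\arctan\lambda_i(A),$$
where $\lambda_1\leq\lambda_2\leq\cdots$ are the eigenvalues of a real symmetric matrix $A$ of any size. For a smooth function $u$ on $\R^n$, $n\geq 2$, the gradient graph $M=\{(x,Du(x))\}$ is a Lagrangian submanifold of the Euclidean space $\R^n\times\R^n=\C^n$ with phase $\theta=F(D^2u)$. It is minimal exactly when $\theta$ is constant. If a potential evolves by
\begin{equation}\label{flow}
v_t=F(D^2v),
\end{equation}
then its gradient graph moves by mean curvature.

The two basic singularity models of this flow are self-shrinkers and translators. A translator with velocity $T$ is a submanifold whose mean curvature vector is $T^\perp$. By Proposition \ref{p2.1}, $M$ is a translator with velocity $T=(-b,a)$ if and only if, for some constant $c$,
\begin{equation}\label{main}
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\langle a,x\rangle+\langle b,Du\rangle+c,\quad x\in\R^n.
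\end{equation}
The left-hand side is bounded, so $b=0$ forces $T=0$. We therefore assume $b\neq0$ throughout. The Bernstein problem for \eqref{main} asks whether $M$ has to be minimal, and when it has to be a plane.

For self-shrinkers the answer is known. Chau-Chen-Yuan \cite{CCY} proved that all entire self-shrinking solutions to \eqref{flow} are quadratic; see also Ding-Xin \cite{DX}. Huang-Ou-Wang \cite{HOW} obtained the same conclusion for a family of ambient metrics joining the Euclidean metric to the pseudo-Euclidean one, and Pan-Wang \cite{PW} recently treated a wider class of operators.

For translators, the results known to us need additional control of the solution. Chau-Chen-He \cite{CCH} showed that $M$ is a plane if $|\lambda_i|\leq1-\delta$ for all $i$. Liouville theorems for ancient solutions to \eqref{flow} are due to Nguyen-Yuan \cite{NY}, for certain classes with bounded Hessian, and to Bhattacharya-Warren-Weser \cite{BWW}, for convex solutions with restricted quadratic growth. See Xin \cite{X}, Neves-Tian \cite{NT} and M{\o}ller-Savas-Halilaj-Smoczyk \cite{MSS} for restrictions on more general translators. Without the graph condition, no bound on the phase can imply flatness: Joyce-Lee-Tsui \cite{JLT} found non-minimal translators whose phase has arbitrarily small oscillation. To our knowledge, it was open whether a non-minimal Lagrangian translator can be an entire graph.

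The answer involves the angle
$$\theta_0=-\arctan\frac{\langle a,b\rangle}{|b|^2}\in\left(-\frac\pi2,\frac\pi2\right).$$
We begin with rigidity.

\begin{theorem}\label{t1}
Let $u$ be a smooth solution of \eqref{main} whose phase satisfies
\begin{equation}\label{hyp}
\inf_{\R^n}\theta>\theta_0+\frac{(n-3)\pi}{2}\quad\ \text{or}\quad\ \sup_{\R^n}\theta<\theta_0-\frac{(n-3)\pi}{2}.
\end{equation}
Then $u$ is a quadratic polynomial.
\end{theorem}

The first threshold in \eqref{hyp} is strictly below the critical phase $(n-2)\pi/2$. In the subcritical range a lower bound for the phase gives no lower bound for $D^2u$, and the level sets of $F$ are not convex. Two consequences deserve a separate statement.

\begin{theorem}\label{t2}
Let $u$ be a smooth solution of \eqref{main}.

(i) If $\theta\geq(n-2)\pi/2$ on $\R^n$, or $\theta\leq-(n-2)\pi/2$ on $\R^n$, then $u$ is a quadratic polynomial.

(ii) If $n=2$, then either $u$ is a quadratic polynomial or the range of $\theta$ is exactly $(\theta_0-\frac\pi2,\theta_0+\frac\pi2)$.
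\end{theorem}

In contrast with the self-shrinking case, unconditional rigidity fails in every dimension $n\geq2$ and for every non-vertical velocity.

\begin{theorem}\label{t3}
For all $a$, $c$ and $b\neq0$, equation \eqref{main} has an entire smooth solution with non-constant phase. The range of its phase is $(\Theta-\frac\pi2,\Theta+\frac\pi2)$, where $\Theta=\theta_0$ if $n=2$, and $\Theta$ is any prescribed number with $|\Theta-\theta_0|<(n-2)\pi/2$ if $n\geq3$.
\end{theorem}

\begin{rem}
By Theorem \ref{t3}, the constants in \eqref{hyp} are optimal for all $n$, $a$ and $b$, even if one only asks for minimality. Theorem \ref{t1} also fails when equality is allowed in \eqref{hyp}. For $n=2$ this is Theorem \ref{t3}. For $n\geq3$, Proposition \ref{p2.2} turns the non-quadratic special Lagrangian potentials of critical phase on $\R^{n-1}$ (harmonic functions, and the examples in \cite{W2,Li}) into solutions with $\theta\equiv\theta_0+(n-3)\pi/2$. We do not decide whether non-minimal solutions also occur at equality when $n\geq3$.
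\end{rem}

Our starting point is the phase equation, as in \cite{HOW}. There the phase solves a drift equation with no zeroth order term, as observed in \cite{CCY}. A Legendre transform removes the degeneracy of this equation, so that a Liouville theorem applies. Where rigidity fails, examples are found by solving for the phase first. For \eqref{main}, the phase equation is
$$g^{ij}\theta_{ij}=\langle b,D\theta\rangle,\qquad g=I+(D^2u)^2.$$
If $u$ were semiconvex, the Legendre transform of $u+\frac N2|x|^2$ would make it uniformly elliptic, like the rotation used by Yuan \cite{Y1} and Warren \cite{W1}. Under \eqref{hyp} this transform gives only a supersolution. The main new point is that a second transform, defined by a mountain pass value instead of a minimum, gives a subsolution at a bounded distance from the first. Selecting a critical value by minimax is a device from symplectic topology, due to Chaperon, Sikorav and Viterbo; see \cite{Ch}.

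Section 2 derives \eqref{main} and puts it in a normal form. Theorem \ref{t1} is proved in Section 3, and Theorem \ref{t2} is deduced in Section 4. In Section 5 we prove Theorem \ref{t3} by reducing the two-dimensional problem to an elliptic regularization of the curve shortening flow.

\section{Lagrangian translators in $\C^n$}
We write $x=(x_1,x')\in\R\times\R^{n-1}$, and subscripts on functions denote partial derivatives. The function $F$ is smooth, with $0<DF(A)=(I+A^2)^{-1}\leq I$.

\begin{proposition}\label{p2.1}
The gradient graph of $u$ is a translator with velocity $(-b,a)$ if and only if \eqref{main} holds for some constant $c$.
\end{proposition}
\begin{proof}
The mean curvature vector is $(0,D\theta)^\perp$; see \cite[Section 2]{HOW}. It equals $(-b,a)^\perp$ exactly when $(b,D\theta-a)$ is tangent to $M$, that is, when $D\theta=a+D^2u\,b$. This is the gradient of \eqref{main}.
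\end{proof}

Replacing $u$ by $|b|^2u(x/|b|)$ and rotating $\R^n$ changes neither $\theta_0$ nor the range of $\theta$. So from now on
$$b=e_1,\qquad a=-(\mu,\sigma)\in\R\times\R^{n-1},\qquad\mu=\tan\theta_0.$$
Put
$$S=\begin{pmatrix}\mu&\sigma^T\\ \sigma&\frac{\mu}{1+\mu^2}\sigma\sigma^T\end{pmatrix},\qquad G=I+\frac{\sigma\sigma^T}{1+\mu^2},\qquad f=u-\frac12\langle Sx,x\rangle+cx_1.$$
Then \eqref{main} becomes
\begin{equation}\label{normal}
F(S+D^2f)=f_1=\theta.
\end{equation}
In particular $|f_1|<\Lambda:=n\pi/2$.

\begin{proposition}\label{p2.2}
For every symmetric matrix $B$ of size $n-1$,
\begin{equation}\label{reduce}
F\big(S+\diag(0,B)\big)=\theta_0+F\big(G^{-1/2}BG^{-1/2}\big).
\end{equation}
Hence the solutions of \eqref{normal} with constant phase $\Theta$ are the functions $\Theta x_1+U(G^{1/2}x')$ with $F(D^2U)=\Theta-\theta_0$.
\end{proposition}
\begin{proof}
Taking a Schur complement, we find
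$$\det\big(I+i(S+\diag(0,B))\big)=(1+i\mu)\det(G+iB).$$
So \eqref{reduce} holds modulo $2\pi$. Both sides are continuous in $\sigma$, and they agree when $\sigma=0$.
\end{proof}

\begin{proposition}\label{p2.3}
Every smooth solution of \eqref{main} satisfies $|\theta-\theta_0|<(n-1)\pi/2$.
\end{proposition}
\begin{proof}
The first row of $D^2f$ is $D\theta$. Since $F$ is Lipschitz, \eqref{reduce} gives
\begin{equation}\label{range}
|\theta-\theta_0|<\frac{(n-1)\pi}2+C(n)|D\theta|.
\end{equation}
At a maximum point of $\theta-\eta\sqrt{1+|x|^2}$ we have $|D\theta|\leq\eta$, and the values of $\theta$ at these points tend to $\sup\theta$ as $\eta\to0$. Thus $\sup\theta\leq\theta_0+(n-1)\pi/2$. If $\theta$ attained this bound, then $D\theta$ would vanish there, contradicting \eqref{range}. The lower bound is proved in the same way.
\end{proof}

\section{Proof of Theorem \ref{t1}}
The substitution $(u,a,c)\mapsto(-u,-a,-c)$ exchanges the two conditions in \eqref{hyp}, so we assume the first. We show that $f$ is linear in $x_1$ up to a bounded error, then that $f$ is quadratic up to a bounded error, and finally that the error is constant.

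We use three known results. Below, $\mathcal M^\pm$ are the Pucci operators with constants $0<\nu_0\leq\nu_1$, so that $\mathcal M^+(E)=\nu_1\tr E^+-\nu_0\tr E^-$ and $\mathcal M^-(E)=-\mathcal M^+(-E)$.

\smallskip
(A) \emph{The Krylov-Safonov weak Harnack inequality} (see \cite{WL,IS}). There are $q,C>0$, depending only on $n,\nu_0,\nu_1$, such that every continuous $h\geq0$ with $h_t\geq\mathcal M^-(D^2h)$ on $\R^n\times\R$ in the viscosity sense satisfies, for all $R>0$,
$$R^{-n-2}\int_{-2R^2}^{-R^2}\int_{B_R}h^q\,dx\,dt\leq C\inf_{B_R}h(\cdot,0)^q.$$

(B) \emph{The supercritical special Lagrangian equation.} Consider $F(D^2U)=\vartheta$ in dimension $m$, where $(m-2)\pi/2<\vartheta<m\pi/2$. The Dirichlet problem on a ball with smooth data has a solution that is smooth up to the boundary \cite{CPW}. Locally bounded families of smooth solutions are precompact in $C^\infty_{\rm loc}$. Indeed, solutions are uniformly semiconvex, so their gradients are locally bounded, and the Hessian estimates of \cite{WY,WdY} and the Evans-Krylov theorem apply. Entire smooth solutions are quadratic \cite{Y2}. For $m=1$ these facts are trivial.

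\smallskip
(C) \emph{The small perturbation theorem} of Y. Wang \cite{WYu}, which is the parabolic version of Savin's theorem \cite{S}. Let $\mathcal F$ be a smooth function of symmetric matrices with $\mathcal F(0)=0$ and $D\mathcal F>0$. There are $\eps_0,C>0$ such that every smooth solution of $h_t=\mathcal F(D^2h)$ on $B_1\times(-1,0]$ with $|h|\leq\eps_0$ satisfies $\|D^2h(\cdot,0)\|_{C^{1/2}(B_{1/2})}\leq C$.

\smallskip
The first lemma is topological. It says that, in the absence of critical points of index two or more, all nearly optimal paths go through the same mountain pass.

\begin{lemma}\label{gate}
Let $\Psi\in C^\infty(\R^n)$ tend to $+\infty$ at infinity, and let $D^2\Psi$ have at least $n-1$ positive eigenvalues everywhere. Given $p_\pm\in\R^n$, let $m=\inf_\gamma\max_\gamma\Psi$, where $\gamma$ runs over the paths from $p_-$ to $p_+$. Suppose that $m>\Psi(p_\pm)$.

Then there is a critical point $\xi_0$ with $\Psi(\xi_0)=m$ and the following property. Let $e$ be a unit eigenvector for the least eigenvalue of $D^2\Psi(\xi_0)$, and put
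$$D_s=\{\xi_0+se+\eta:\ \eta\perp e,\ |\eta|\leq r\}.$$
For each small $r>0$ there is $\delta>0$ such that every path from $p_-$ to $p_+$ in $\{\Psi<m+\delta\}$ meets every disc $D_s$ with $|s|\leq\delta$.
\end{lemma}
\begin{proof}
We first note that every loop in a sublevel set $\{\Psi<l\}$ is contractible in that set. Indeed, the loop is contractible in $\{\Psi<l'\}$ for some $l'>l$. A compactly supported perturbation, small in $C^2$, makes $\Psi$ a Morse function on $\{\Psi\leq l'+1\}$ and preserves the condition on the Hessian. The higher sublevel set is then obtained from the lower one, up to homotopy, by attaching cells of dimension at most one \cite{Mi}. Such cells cannot make a non-trivial loop contractible.

Next choose perturbations $\Psi_j\to\Psi$ in $C^2$, supported in a fixed compact set, that are Morse with distinct critical values on $\{\Psi\leq m+1\}$. Their minimax values $m_j$ tend to $m$. The points $p_\pm$ lie in different components of $\{\Psi_j<m_j\}$, but in the same component of every higher sublevel set. Hence there is a critical point $\xi_j$ of index one at level $m_j$ whose descending branches enter these two components. This gives a path $\gamma_j$ from $p_-$ to $p_+$ that passes once through $\xi_j$, in a direction where $D^2\Psi_j$ is negative, and otherwise lies in $\{\Psi_j<m_j\}$. Along a subsequence, $\xi_j$ converges to a critical point $\xi_0$ of $\Psi$ at level $m$.

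For small $r$, the restriction of $\Psi$ to $D_0$ is uniformly convex, with minimum $m$ at the center. Choose $\delta>0$ such that for $|s|\leq\delta$ the restriction of $\Psi$ to $D_s$ is uniformly convex, $\Psi>m+\delta$ on $\partial D_s$, and $p_\pm\notin D_s$. A path $\gamma$ from $p_-$ to $p_+$ in $\{\Psi<m+\delta\}$ then has a mod $2$ intersection number with $D_s$. This number does not depend on $s$. By the first paragraph it does not depend on $\gamma$ either.

For large $j$, the path $\gamma_j$ lies in $\{\Psi<m+\delta\}$, and $\xi_j$ lies in the interior of a disc $D_{s_j}$ with $|s_j|<\delta$. On this disc $\Psi_j$ is uniformly convex, so $\Psi_j\geq m_j$ there. Thus $\gamma_j$ meets $D_{s_j}$ only at $\xi_j$, and does so transversally. The intersection number is therefore one.
\end{proof}

The phase condition supplies the hypothesis on the Hessian.

\begin{lemma}\label{index}
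There are $0<\eps<1<N$ such that, with
$$Q=\diag(-\eps,N,\dots,N),$$
we have $\lambda_2(D^2f+Q)>\eps$ on $\R^n$. Moreover, the function
$$\hat f(x)=\max_{t\in\R}\left\{f(t,x')-\frac\eps2(t-x_1)^2\right\}$$
satisfies $f\leq\hat f\leq f+\Lambda^2/(2\eps)$, and $\hat f+\frac{N-\eps}2|x'|^2$ is convex in $x'$.
\end{lemma}
\begin{proof}
Suppose $\lambda_2(D^2f+Q)\leq\eps$ at some point. Then $D^2u\leq S-Q+\eps I$ on a two-dimensional subspace. This subspace contains a unit vector orthogonal to $e_1$, so
$$\lambda_1(D^2u)\leq\|S\|+1-N,\qquad\lambda_2(D^2u)\leq\lambda_n(S-Q+\eps I).$$
As $N\to\infty$, the last eigenvalue tends to $\mu+2\eps$. Hence at this point
$$\theta\leq-\frac\pi2+\arctan(\mu+2\eps)+\frac{(n-2)\pi}2+o(1),$$
where $o(1)$ does not depend on the point. For small $\eps$ and large $N$ this contradicts \eqref{hyp}.

The bounds for $\hat f$ follow from $|f_1|<\Lambda$. Suppose the convexity fails for some $x_1$. Then there are a segment $J\subset\R^{n-1}$ and an affine function $l$ such that
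$$f(t,x')-\frac\eps2(t-x_1)^2+\frac{N-\eps}2|x'|^2-l(x')$$
has an interior maximum on $\R\times J$. At that point $D^2f+Q-\eps I\leq0$ on a two-dimensional subspace, which we have just excluded.
\end{proof}

In particular,
\begin{equation}\label{lower}
f(\xi)\geq-\frac{N-\eps}2|\xi'|^2-C(1+|\xi|).
\end{equation}
So we can define the continuous functions
$$w^-(x)=\min_{\zeta\in\R^n}\left\{f(\zeta)+\frac N2|\zeta-x|^2\right\},\qquad
\hat w(x)=\min_{\xi'\in\R^{n-1}}\left\{\hat f(x_1,\xi')+\frac N2|\xi'-x'|^2\right\}.$$
Up to a sign, a dilation and a quadratic term, these are Legendre transforms. By the convexity in Lemma \ref{index}, the second can be inverted:
\begin{equation}\label{invert}
\hat f(x_1,\xi')=\sup_{x'}\left\{\hat w(x_1,x')-\frac N2|\xi'-x'|^2\right\}.
\end{equation}

To define the mountain pass transform, put
$$\Psi^x(\xi)=f(\xi)+\frac12\langle Q(\xi-x),\xi-x\rangle,\qquad w^+(x)=\inf_\gamma\max_\gamma\Psi^x.$$
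Here $\gamma$ runs over the paths in a slab $\{|\xi_1|\leq\rho\}$ that join its two faces, and $\rho\geq|x_1|+\Lambda/\eps$. On lines parallel to $e_1$, the function $\Psi^x$ strictly decreases with $|\xi_1-x_1|$ once $|\xi_1-x_1|\geq\Lambda/\eps$. Hence $w^+(x)$ does not depend on $\rho$.

Every such path meets $\{\xi_1=x_1\}$, so $w^-\leq w^+$. Segments parallel to $e_1$ give $w^+\leq\hat w$. Using $|f_1|<\Lambda$ once more, we obtain
\begin{equation}\label{close}
w^-\leq w^+\leq\hat w\leq w^-+C_0,\qquad C_0=\Lambda^2/\eps.
\end{equation}

\begin{lemma}\label{support}
The function $w^+$ is continuous. For each $x_0$ there is a critical point $\xi_0$ of $\Psi^{x_0}$, with discs $D_s$ as in Lemma \ref{gate}, such that $\psi(s,x)=\min_{D_s}\Psi^x$ is smooth near $(0,x_0)$ and satisfies there
$$\psi(s,x)\leq w^+(x),\qquad\psi(0,x_0)=w^+(x_0).$$
\end{lemma}
\begin{proof}
Take $\rho=|x_0|+\Lambda/\eps+2$ and $|x-x_0|\leq1$. By \eqref{lower} and \eqref{close}, all paths across the slab on which $\Psi^x\leq w^+(x)+1$ lie in one compact cylinder $\{|\xi_1|\leq\rho,\ |\xi'|\leq\rho'\}$. On this cylinder $\Psi^x$ depends continuously on $x$ in the uniform norm. So $w^+$ is continuous.

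Let $m=w^+(x_0)$, and choose $R>\rho$ with $\Psi^{x_0}<m$ on $\{|\xi_1|=R,\ |\xi'|\leq\rho'\}$. Each path across the cylinder extends to a path from $-Re_1$ to $Re_1$ with the same maximum of $\Psi^{x_0}$: continue parallel to $e_1$ until $|\xi_1|=R$, and then go straight to the axis. Conversely, every path from $-Re_1$ to $Re_1$ contains a path across the slab.

Let $\chi\geq0$ be a smooth convex function of superquadratic growth that vanishes on $[-R-1,R+1]$. Then Lemma \ref{gate} applies to $\Psi^{x_0}+\chi(\xi_1)$ and $p_\pm=\pm Re_1$, with minimax value $m$. We take $r,\delta<1$. The disc $D_0$ meets an extended path, so $|\langle\xi_0,e_1\rangle|<R+1$. Thus $\xi_0$ is a critical point of $\Psi^{x_0}$ itself, and $|\langle\xi_0-x_0,e_1\rangle|<\Lambda/\eps$. It follows that all the discs lie in the open slab.

For $x$ close to $x_0$, every nearly optimal path for $w^+(x)$ lies in $\{\Psi^{x_0}<m+\delta\}$. Its extension meets each $D_s$ with $|s|\leq\delta$, and therefore so does the path itself. This proves $\psi\leq w^+$. Finally, $\Psi^x$ is uniformly convex on $D_s$, and for $(s,x)=(0,x_0)$ its minimum is $m$ and is attained at the center. The implicit function theorem shows that $\psi$ is smooth.
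\end{proof}

We next describe the transformed operator. For symmetric $n\times n$ matrices $B$ and $C$, put
$$X=I-CB,\qquad Y=SX+B.$$
Then $X^TY$ is symmetric, and $X$ and $Y$ have no common kernel. So
$$\mathcal G=(X+iY)^*(X+iY)=X^TX+Y^TY$$
is positive definite. Let $H_C(B)$ be the branch of $\arg\det(X+iY)$ that is smooth in $(B,C)$ and satisfies $H_C(0)=F(S)$.

\begin{lemma}\label{operator}
The derivative of $H_C(B)$ in $B$ is positive definite, and $H_C(B)$ is nondecreasing in $C$. If $P$ and $A+P$ are invertible symmetric matrices of the same signature, then
$$H_{P^{-1}}\big(P-P(A+P)^{-1}P\big)=F(S+A).$$
\end{lemma}
\begin{proof}
The first assertion follows from
$$dH=\tr\big(\mathcal G^{-1}(X^TdY-Y^TdX)\big)=\tr\big(\mathcal G^{-1}(dB+B\,dC\,B)\big).$$
In the second, $X=(A+P)^{-1}P$ and $B=AX$, so $X+iY=(I+i(S+A))X$. Hence the identity holds modulo $\pi$. It holds exactly at $A=0$, and the invertible symmetric matrices of a given signature form a connected set.
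\end{proof}

The next proposition replaces the phase equation. It concerns differences in the direction $e_1$, in place of the derivative $f_1=\theta$.

\begin{proposition}\label{pucci}
There are $0<\nu_0\leq\nu_1$ such that, for every $\tau\in\R$, the function $d(x)=w^+(x)-w^-(x+\tau e_1)$ satisfies
$$d_1\leq\mathcal M^+(D^2d)\quad\text{on }\R^n$$
in the viscosity sense.
\end{proposition}
\begin{proof}
Suppose $\varphi\in C^2$ and $d-\varphi$ has a local maximum at $x_0$. Take $\xi_0$, $e$ and $\psi$ from Lemma \ref{support}, and let $\zeta_0$ attain the minimum defining $w^-(x_0+\tau e_1)$. Then
\begin{equation}\label{joint}
\psi(s,x)-f(\zeta)-\frac N2|\zeta-x-\tau e_1|^2-\varphi(x)
\end{equation}
has a local maximum at $(s,\zeta,x)=(0,\zeta_0,x_0)$. Put
$$M^+=D^2f(\xi_0)+Q,\qquad M^-=D^2f(\zeta_0)+NI.$$

The Hessian of \eqref{joint} is negative semidefinite, so any vector on which its quadratic form vanishes lies in its kernel. At $(0,x_0)$ we have $\psi_{ss}=\lambda_1(M^+)$ and $D_x\psi_s=-Qe\neq0$. Hence $\lambda_1(M^+)<0$, and $M^+$ has the signature of $Q$. In the same way, the $\zeta\zeta$ block is $-M^-$ and the $\zeta x$ block is $NI$, so $M^->0$.

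Thus $\xi_0$ continues to a smooth family $\xi(x)$ of critical points of $\Psi^x$. The critical value has the form $\psi(s(x),x)$, and its gradient is $Q(x-\xi(x))=Df(\xi(x))$. The point $\zeta_0$ continues likewise. Inserting both families in \eqref{joint}, we get at $x_0$
$$\varphi_1=\theta(\xi_0)-\theta(\zeta_0),\qquad D^2\varphi\geq E:=B^+-B^-,$$
where
$$B^+=Q-Q(M^+)^{-1}Q,\qquad B^-=NI-N^2(M^-)^{-1}.$$
Write $H=H_{Q^{-1}}$. Since $Q^{-1}\leq I/N$, Lemma \ref{operator} gives $\theta(\xi_0)=H(B^+)$ and $\theta(\zeta_0)=H_{I/N}(B^-)\geq H(B^-)$. Therefore
\begin{equation}\label{two}
\varphi_1\leq\min\{2\Lambda,\ H(B^+)-H(B^-)\}.
\end{equation}

By Lemma \ref{index}, $(M^+)^{-1}\leq I/\eps$. So $B^+\geq-KI$ and $B^-\leq KI$ with $K=1+N^2/\eps$. Choose $\nu_0,\nu_1$ such that $\nu_0I\leq DH\leq\nu_1I$ on $\{\|B\|\leq K+1\}$ and $\nu_1\geq2\Lambda+2nK\nu_0$. If $E\leq I$, then $\|B^\pm\|\leq K+1$, and hence $H(B^+)-H(B^-)\leq\mathcal M^+(E)$. Otherwise $E$ has an eigenvalue larger than one. Since $E\geq-2KI$, we then have $\mathcal M^+(E)\geq\nu_1-2nK\nu_0\geq2\Lambda$. In both cases \eqref{two} yields $\varphi_1\leq\mathcal M^+(E)\leq\mathcal M^+(D^2\varphi)$.
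\end{proof}

\begin{proposition}\label{linear}
There is a constant $\Theta\geq\inf\theta$ such that
$$|f(x+\tau e_1)-f(x)-\Theta\tau|\leq6C_0\quad\text{for all }x\in\R^n,\ \tau\in\R.$$
\end{proposition}
\begin{proof}
Fix $\tau$ and put
$$d^+(x)=w^+(x)-w^-(x+\tau e_1),\qquad d^-(x)=w^-(x)-w^+(x+\tau e_1).$$
The function $w^-$ is $\Lambda$-Lipschitz in $x_1$. So by \eqref{close} both $d^\pm$ are bounded, and $0\leq d^+-d^-\leq2C_0$. By Proposition \ref{pucci}, applied to $\tau$ and to $-\tau$, the nonnegative functions
$$h^+(x,t)=\sup d^+-d^+(x+te_1),\qquad h^-(x,t)=d^-(x+te_1)-\inf d^-$$
satisfy $h_t\geq\mathcal M^-(D^2h)$. Each has infimum zero at $t=0$. By (A), the averages of $(h^\pm)^q$ over $B_R\times(-2R^2,-R^2)$ tend to zero as $R\to\infty$. But $h^++h^-\geq\sup d^+-\inf d^--2C_0$ everywhere. Hence
$$\sup d^+-\inf d^-\leq2C_0.$$

Write $\delta_\tau w=w(\cdot+\tau e_1)-w$. Since $d^-\leq-\delta_\tau w^-\leq d^+$, we have $\osc\delta_\tau w^-\leq2C_0$. Then \eqref{close} gives $\osc\delta_\tau\hat w\leq4C_0$, and \eqref{invert} gives $\osc\delta_\tau\hat f\leq4C_0$. By Lemma \ref{index}, $\osc\delta_\tau f\leq6C_0$.

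Choose $T_j\to\infty$ such that $(f(T_je_1)-f(0))/T_j$ converges, and call the limit $\Theta$. Then $\Theta\geq\inf\theta$. For each $\tau$, the averages of $\delta_\tau f(te_1)$ over $t\in[0,T_j]$ tend to $\Theta\tau$. So $\Theta\tau$ lies between the infimum and the supremum of $\delta_\tau f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\tilde f=f-\Theta x_1$, so that $|\tilde f(x)-\tilde f(0,x')|\leq6C_0$. We first check that
\begin{equation}\label{super}
\frac{(n-3)\pi}2<\Theta-\theta_0<\frac{(n-1)\pi}2.
\end{equation}
The left inequality follows from \eqref{hyp}. For a large constant $A$ and every $\eta\in(0,1)$, the function $\tilde f-A|x'|^2-\eta\sqrt{1+x_1^2}$ has an interior maximum on $\{|x'|\leq1\}$. There \eqref{normal} gives $\Theta-\eta\leq F(S+\diag(\eta,2AI))$. Letting $\eta\to0$ and using \eqref{reduce}, we get the right inequality.

Let $\Omega_R=\{|G^{1/2}x'|<R\}\subset\R^{n-1}$. By \eqref{reduce}, \eqref{super} and (B), there is $U^R\in C^\infty(\overline{\Omega}_R)$ with
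$$F\big(S+\diag(0,D^2U^R)\big)=\Theta\ \text{ in }\Omega_R,\qquad U^R=\tilde f(0,\cdot)\ \text{ on }\partial\Omega_R.$$
For $\kappa,\eta>0$, the function $\tilde f-U^R+\kappa|x'|^2-\eta\sqrt{1+x_1^2}$ attains its maximum over $\R\times\overline{\Omega}_R$. At an interior maximum we would have
$$\Theta-\eta\leq F\big(S+\diag(\eta,D^2U^R-2\kappa I)\big).$$
For fixed $\kappa$ and small $\eta$ this fails at every point of the compact set $\overline\Omega_R$. So the maximum is on the boundary. Letting $\eta\to0$ and then $\kappa\to0$ gives $\tilde f-U^R\leq6C_0$. The same argument with the opposite signs gives $\tilde f-U^R\geq-6C_0$.

By (B), a subsequence of $U^R$ converges as $R\to\infty$ to an entire solution $U$, which is a quadratic polynomial. Put $A_0=S+\diag(0,D^2U)$. The function $h=\tilde f-U$ is bounded and solves
$$h_1=\mathcal F(D^2h),\qquad\mathcal F(B)=F(A_0+B)-F(A_0).$$
The functions $R^{-2}h(Rx+R^2te_1)$ solve the parabolic equation in (C) and tend to zero uniformly as $R\to\infty$. Hence $[D^2h]_{C^{1/2}(B_{R/2})}\leq CR^{-1/2}$ for all large $R$. So $D^2h$ is constant, and $u$ is a quadratic polynomial.
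\end{proof}

\section{Proof of Theorem \ref{t2}}
\begin{proof}
Since $|\theta_0|<\pi/2$, each assumption in (i) implies \eqref{hyp}. For (ii), let $n=2$ and suppose that $u$ is not quadratic. Theorem \ref{t1} gives $\inf\theta\leq\theta_0-\pi/2$ and $\sup\theta\geq\theta_0+\pi/2$, while Proposition \ref{p2.3} gives $|\theta-\theta_0|<\pi/2$. As the range of $\theta$ is an interval, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{t3}}
We build the examples from solutions $v(r,s)$ of
\begin{equation}\label{reg}
v_{ss}+v_s+\frac{v_{rr}}{1+v_r^2}=0.
\end{equation}
This equation arises as follows. On a suitably normalized Lagrangian translator in $\C^2$, the form $\operatorname{Im}(e^{-z_1}dz_2)$ is closed, and $e^sv$ is a partial Legendre transform of its primitive. A similar potential appears in Joyce's work \cite{J} on $U(1)$-invariant special Lagrangian $3$-folds. We need only the passage from \eqref{reg} to translators, which is verified directly below. Without the term $v_{ss}$, equation \eqref{reg} is the curve shortening flow in the time $-s$, and our solution is modeled on the periodic ``hairclip'' solution of that flow.

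Write $p=v_r$ and $\phi=\arctan p$. Then
\begin{equation}\label{slope}
\phi_r=-v_s-v_{ss},\qquad(\arctan p)_{rr}+p_{ss}+p_s=0.
\end{equation}
Both $v_r$ and $v_s$ solve the linear equation
\begin{equation}\label{lin}
\left(\frac{z_r}{1+p^2}\right)_r+z_{ss}+z_s=0.
\end{equation}
We need an interior estimate, which we prove by Kruzhkov's doubling of the space variable \cite{K}, and a comparison principle.

\begin{lemma}\label{interior}
Let $v$ be a smooth solution of \eqref{reg} on $[-3,3]^2$ with $|v_s|\leq1$ and $\osc v\leq M$, where $M\geq1$. Then each derivative of $v$ of order $j\geq1$ is bounded on $[-\frac12,\frac12]^2$ by a constant depending only on $j$ and $M$.
\end{lemma}
\begin{proof}
Let $K=7M$, and define $\delta\in(0,\pi/2)$ by $\sin\delta=e^{-KM}$. Put
$$\omega(t)=\frac1K\ln\frac{\sin(Kt+\delta)}{\sin\delta},\qquad0\leq t\leq t_0:=\frac{\pi/2-\delta}K<1.$$
Then $\omega(0)=0$, $\omega(t_0)=M$, $\omega'\geq0$ and $\omega''=-K(1+\omega'^2)$. Consider
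$$v(r,s)-v(\tilde r,s)-\omega(|r-\tilde r|)-M(r^2+s^2)$$
for $|r|,|s|\leq1$ and $|r-\tilde r|\leq t_0$. This function is nonpositive on the boundary and where $r=\tilde r$. At a positive maximum we would have
$$\frac{v_{rr}}{1+v_r^2}(\tilde r,s)\geq K,\qquad\frac{v_{rr}}{1+v_r^2}(r,s)\leq2M,$$
and also $(\partial_s^2+\partial_s)\big(v(r,s)-v(\tilde r,s)\big)\leq4M$. Subtracting \eqref{reg} at the two points would give $0\leq6M-K$, which is false. So the function is nonpositive, and $|v_r(0,0)|\leq\omega'(0)\leq e^{7M^2}$.

By translation, the same bound holds on $[-1,1]^2$. There \eqref{lin} is uniformly elliptic, and the De Giorgi-Nash and Schauder estimates \cite{GT} finish the proof.
\end{proof}

\begin{lemma}\label{compare}
Let $z$ and $\alpha>0$ be smooth on $[-\ell,\ell]\times[-L,0]$, with
$$(\alpha z)_{rr}+z_{ss}+z_s\geq0.$$
Suppose that $z\leq0$ where $r=\pm\ell$ or $s=0$, and that $z=0$ or $z_s=0$ where $s=-L$. Then $z\leq0$.
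\end{lemma}
\begin{proof}
Multiply the inequality by $-se^s\geq0$ and integrate over $\{z>0\}$. For fixed $s$, the integral of $(\alpha z)_{rr}$ over each component of $\{z>0\}$ is nonpositive. For fixed $r$, a component with endpoints $s_1<s_2$ has $z(s_2)=0$, $z_s(s_2)\leq0$, $z(s_1)\geq0$ and $z_s(s_1)\geq0$. Hence
$$\int_{s_1}^{s_2}-se^s(z_{ss}+z_s)\,ds=\Big[e^s(z-sz_s)\Big]_{s_1}^{s_2}-\int_{s_1}^{s_2}e^sz\,ds\leq-\int_{s_1}^{s_2}e^sz\,ds.$$
It follows that $\iint_{\{z>0\}}e^sz\leq0$.
\end{proof}

\begin{proposition}\label{hair}
Let $0<k<1$ and $\ell=\pi^2/(4k)$. Equation \eqref{reg} has a smooth solution on $\R^2$, periodic in $r$, with the following properties.

(i) $|v_s|\leq k$ and $|v|\leq1+k|s|$.

(ii) $p=0$ on the lines $r\in\ell+2\ell\mathbb Z$, and $pp_s>0$ elsewhere.

(iii) For each $m\geq0$, the supremum of $|D\phi|$ over $\{|p|\leq m\}$ tends to zero as $k\to0$.
\end{proposition}
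\begin{proof}
\emph{Step 1: a boundary value problem.} For $0<A<\pi/2$ put
$$\Phi(r)=A\cos\frac{\pi r}{2\ell},\qquad V(r)=\int_0^r\tan\Phi.$$
Then $|\Phi'|<k$. The function $V$ is odd, is even about $r=\ell$, and has period $4\ell$. Also $V(\ell)\to\infty$ as $A\to\pi/2$.

Choose a smooth even function $\beta$ with $\beta''>0$, quadratic near infinity, such that $\beta'=\arctan$ on $[-\tan A,\tan A]$. On the cylinder $(\R/4\ell\mathbb Z)\times[-L,0]$, minimize
$$\iint e^s\left(\frac12v_s^2+\beta(v_r)\right)dr\,ds$$
subject to $v=V$ at $s=0$. The integrand is uniformly convex with bounded Hessian in the gradient. So there is a unique minimizer $v$, and it is smooth up to the boundary by standard regularity theory. It has the symmetries of $V$, and $v_s=0$ at $s=-L$.

The function $p=v_r$ solves $(\beta''(p)p_r)_r+p_{ss}+p_s=0$, with $p_s=0$ at $s=-L$. The maximum principle and the Hopf lemma give $|p|\leq\tan A$. Hence $v$ solves \eqref{reg}.

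Since $k+\Phi'>0$, the function $v-V-ks$ has no interior minimum. It has no minimum at $s=-L$, where its $s$-derivative is negative. Thus $v\geq V+ks$, and likewise $v\leq V-ks$. So $|v_s|\leq k$ on the boundary, and therefore everywhere by \eqref{lin}.

Now restrict to $|r|\leq\ell$. By symmetry $p=0$ at $r=\pm\ell$. We apply Lemma \ref{compare} three times, using \eqref{slope}, with $\alpha$ a difference quotient or the derivative of $\arctan$. The choice $z=-p$ gives $p\geq0$. Since $\Phi''\leq0$, the choice $z=p-V'$ gives $p\leq V'$, and hence $p_s\geq0$ at $s=0$. The choice $z=-p_s$ then gives $p_s\geq0$. In particular, $\max_r|v(r,s)|=v(\ell,s)\leq V(\ell)$.

\emph{Step 2: passage to the limit.} By Lemma \ref{interior} we may let $L\to\infty$ along a sequence. We obtain a bounded solution on $\{s<0\}$ with the same symmetries and inequalities. For each $r$ it is monotone in $s$. So, again by Lemma \ref{interior}, it converges smoothly as $s\to-\infty$ to a solution independent of $s$. This limit is affine, periodic and odd, and hence zero.

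Thus, if $V(\ell)>1$, there is $s_A<0$ with $v(\ell,s_A)=1$, and $k|s_A|\geq V(\ell)-1$. Let $A\to\pi/2$. Then $s_A\to-\infty$, and a subsequence of the functions $v(r,s+s_A)$ converges to an entire solution, still denoted by $v$. It satisfies (i), and $v(\ell,0)=1$.

In the strip $|r|<\ell$ we have $p\geq0$, $p_s\geq0$ and $p\not\equiv0$. Also $p_s\not\equiv0$, since otherwise $\phi_{rr}=0$ and so $p\equiv0$. Each of $p$ and $p_s$ is a nonnegative solution of a linear elliptic equation with smooth coefficients. By the strong maximum principle both are positive in the strip. The symmetry $p(r+2\ell,s)=-p(r,s)$ gives (ii).

\emph{Step 3: proof of (iii).} Suppose $|p(r_0,s_0)|\leq m$. Fix a smooth function $\chi\geq0$ with support in $(-1,0)$ and integral one, and put
$$\bar\phi(r)=\int\chi(s-s_0)\phi(r,s)\,ds.$$
By \eqref{slope}, (i) and an integration by parts, $|\bar\phi'|\leq Ck$. By (ii),
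$$|\phi(r,s_0-1)|\leq|\bar\phi(r)|\leq|\bar\phi(r_0)|+Ck|r-r_0|\leq\arctan m+Ck|r-r_0|.$$
For small $k$, depending only on $m$, it follows that $|p(r,s_0-1)|\leq m+1$ when $|r-r_0|\leq3$. With (i), this bounds the oscillation of $v$ on $(r_0,s_0)+[-3,3]^2$ in terms of $m$. Lemma \ref{interior} then bounds $D^2v_s$ near $(r_0,s_0)$. Interpolating with $|v_s|\leq k$, we get $|Dv_s(r_0,s_0)|\leq C(m)\sqrt k$. Since $\phi_r=-v_s-v_{ss}$ and $|\phi_s|\leq|v_{rs}|$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
First let $n=2$, with $b=e_1$ and $a=-(\mu,\sigma)$ as in Section 2. Take $v$ from Proposition \ref{hair}, with $k$ to be fixed below. Define $Z=(Z_1,Z_2):\R^2\to\C^2$ by
$$Z_1=-s+\ln\cos\phi+i\phi,\qquad Z_2=r+i(v+v_s).$$
With $P=1+(p+i)\phi_s$, equation \eqref{slope} gives
$$\partial_rZ=(1+ip)(i\phi_r,P),\qquad\partial_sZ=(-\overline P,-i\phi_r).$$
These vectors are orthogonal for the Hermitian product, and $P\neq0$. So $Z$ is a Lagrangian immersion. Its phase is $\phi$ modulo $\pi$, because
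$$\det(\partial_rZ,\partial_sZ)=(1+ip)\big(|P|^2+\phi_r^2\big).$$

We now adjust the velocity. Put
$$\rho=\sqrt{1+\mu^2},\quad\kappa=\frac\sigma\rho,\quad E_1=(1+i\mu,\,i\sigma),\quad E_2=\big(i\kappa(1+i\mu),\,\rho\big).$$
The vectors $E_1,E_2$ are Hermitian orthogonal and of equal length, and $\det(E_1,E_2)$ has argument $\theta_0$. Define $x,y:\R^2\to\R^2$ by
$$x+iy=|E_1|^{-2}(Z_1E_1+Z_2E_2).$$
This is a Lagrangian immersion with phase $\theta_0+\phi$ modulo $\pi$. Taking the imaginary part of its Hermitian product with $E_1$, we find
\begin{equation}\label{height}
\langle a,x\rangle+y_1=\phi.
\end{equation}

It remains to show that $(r,s)\mapsto x$ is a diffeomorphism of $\R^2$. We have $|E_1|^2x=(\xi_1-\mu\kappa\xi_2,\ \rho\xi_2)$, where
$$\xi_1=-s+\ln\cos\phi-\kappa(v+v_s)-m\phi,\qquad\xi_2=r-\kappa\phi,\qquad m=\mu(1+\kappa^2).$$
A computation using \eqref{slope} yields
\begin{equation}\label{jac}
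\frac{\partial(\xi_1,\xi_2)}{\partial(r,s)}=(1-\kappa\phi_r)^2+(p+m)\phi_s+\kappa^2(p+p_s)\phi_s.
\end{equation}
By Proposition \ref{hair}(ii), the last term is nonnegative, and the middle term is positive where $|p|>|m|$. Where $|p|\leq|m|$, the right-hand side is at least $(1-\kappa\phi_r)^2-|m\phi_s|$, and this is positive for small $k$ by (iii). Fix such a $k$ with $k|\kappa|\leq1/2$. Then \eqref{jac} is positive everywhere.

The map $(\xi_1,\xi_2)$ is also proper. Indeed, $\xi_2-r$ is bounded. For $s\geq0$, property (i) gives $\xi_1\leq-s/2+C$. For $s\leq0$, property (ii) and periodicity show that $\ln\cos\phi$ is bounded, so $\xi_1\geq|s|/2-C$. A proper local diffeomorphism of $\R^2$ is a covering map, and hence a diffeomorphism.

Our surface is therefore an entire Lagrangian graph, that is, $y=Du(x)$ for a smooth function $u$ on $\R^2$. By \eqref{height}, for some fixed integer $j$,
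$$F(D^2u)=\theta_0+j\pi+\phi=\langle a,x\rangle+u_1+\theta_0+j\pi.$$
Adding a multiple of $x_1$ to $u$ produces any prescribed constant $c$. The phase is not constant, so its range is $(\theta_0-\frac\pi2,\theta_0+\frac\pi2)$ by Theorem \ref{t2}(ii).

For $n\geq3$, rotate $\R^n$ about $e_1$ so that $a$ lies in the span of $e_1$ and $e_2$. To the solution just constructed add
$$\frac12\tan\left(\frac{\Theta-\theta_0}{n-2}\right)\sum_{i=3}^nx_i^2$$
and a suitable multiple of $x_1$. The result solves \eqref{main}, and its phase has range $(\Theta-\frac\pi2,\Theta+\frac\pi2)$.
\end{proof}

\end{document}
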